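\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}
\title{Nonlinear Energy Principle for Force-Free\\ Magnetic Fields and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth force-free equilibrium of ideal incompressible magnetohydrodynamics (MHD) which violates the energy principle is nonlinearly unstable. Smooth perturbations of size $\delta$ reach a fixed size in $L^1$ within a time of order $\ln(1/\delta)$, and the sharp growth rate is the linear one. Nothing is assumed about the field lines, which may be chaotic, or about the regularity of the growing modes. The result applies to classical solutions as long as they exist, and to global approximations that preserve the magnetic topology. The proof works in the energy space. Its main ingredient is a weak continuity property of the work done by a field-aligned current, which we derive from the helicity balance on individual field lines. We also treat symmetric instabilities of planar and axisymmetric equilibria with pressure, and Leray--Hopf solutions near periodic Beltrami fields with small viscosity and resistivity. For line-tied force-free fields we prove, in addition, that the strict energy principle implies Lyapunov stability.
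\end{abstract}
\end{frontmatter}

\section{Introduction}

A perfectly conducting fluid at rest in a magnetic field can lower its energy only through motions that carry the field lines along. The energy principle of Lundquist \cite{Lu} and Bernstein--Frieman--Kruskal--Kulsrud \cite{BFKK} predicts that the equilibrium is unstable as soon as the second variation of the energy along such motions takes a negative value. This is the basic stability test of plasma physics, but it is a statement about the linearized equations. It is often applied to force-free fields, whose current is parallel to the field. These describe the solar corona and the relaxed states of Woltjer \cite{Wo} and Taylor \cite{Ta}.

In this article we ask whether the prediction is correct for the nonlinear equations. Positive answers are known for particular geometries. Hwang \cite{Hw} treated gravity-driven instabilities in ideal MHD, and Bian \cite{Bi} recently treated plasma columns. The usual methods \cite{GS,Gr} require regular growing modes and control of high Sobolev norms. For a general magnetic field neither is available. Along a hyperbolic field line the derivatives of an Alfv\'en wave grow at a rate unrelated to the instability, and the computed unstable modes of periodic force-free fields appear to be non-smooth at separatrices \cite{EZYB}. For the planar Euler equations the analogous difficulty led to gap conditions on the growth rate \cite{BGS,VF}, which Lin \cite{Li} removed by using the transport of vorticity. To our knowledge, the question has remained open for force-free fields, including the ABC fields. We answer it for all smooth force-free fields, and for several classes of equilibria with pressure.

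The ideal incompressible MHD equations read as follows:
\begin{equation}\label{mhd}
\left\{\begin{array}{ll}
u_t+u\cdot\nabla u+\nabla\Pi=b\cdot\nabla b&\mbox{ in }\Omega,\\
b_t=\curl(u\times b)&\mbox{ in }\Omega,\\
\dv u=\dv b=0&\mbox{ in }\Omega.
\end{array}\right.
\end{equation}
We fix an equilibrium $(0,B)$, where $B,p\in C^\infty(\overline\Omega)$ and
\[
\dv B=0,\qquad J\times B=\nabla p,\qquad J:=\curl B.
\]
It is called \emph{force-free} if $J=\alpha B$ for some $\alpha\in C^\infty(\overline\Omega)$. We now describe the setting and the notation.

(1) Domains. Let $\mathbb M$ be the quotient of $\mathbb R^3$ by a discrete, possibly trivial, group of translations. We consider two cases.
\begin{itemize}
\item[(C)] Confined fields: $\Omega\subset\mathbb M$ is a relatively compact domain with smooth, possibly empty, boundary, and $B\cdot n=0$ on $\partial\Omega$. The boundary condition is $u\cdot n=0$.
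\item[(L)] Line-tied fields: $\Omega=\mathbb T^2\times(0,d)$, and $B_3>0$ on $\overline\Omega$. The boundary condition is $u=0$.
\end{itemize}
In case (C) we may prescribe a symmetry. This is a Killing field $K$ of $\mathbb M$ that is tangent to $\partial\Omega$ and satisfies $[K,B]=0$. The choice $K=0$ imposes no symmetry, and we always make it in case (L).

(2) Basic notation. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and the scalar product of $L^2(\Omega)$, and $\int:=\int_\Omega$. We set
\[
D:=B\cdot\nabla,\qquad Q\xi:=\curl(\xi\times B),\qquad h:=b-B,\qquad z:=(u,h).
\]
The flow of $B$ is denoted by $\Phi_s$. Constants implied by $\lesssim$ depend on the equilibrium and on fixed auxiliary parameters. They never depend on the motion or on its duration.

(3) Function spaces. Let $\mathcal V$ be the space of divergence-free fields $w\in C^\infty(\overline\Omega)$ that satisfy the boundary condition and $[K,w]=0$. Let $H$ be its closure in $L^2$, and $V$ its closure for the norm $\|\xi\|+\|Q\xi\|$.

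(4) Energy functional. The functional of the energy principle is
\[
W(\xi):=\|Q\xi\|^2+\int J\cdot(\xi\times Q\xi),\qquad \xi\in V.
\]
It is the form of a self-adjoint operator $L$ in $H$, see Section \ref{s:lin}. The linear growth rate $\Lambda\geqslant0$ is defined by
\[
-\Lambda^2:=\min\Big\{0,\ \inf_{\xi\in\mathcal V,\ \|\xi\|=1}W(\xi)\Big\}.
\]
We also set
\begin{equation}\label{kappa}
\kappa:=\tfrac12\inf\big\{\|J-\alpha B-\beta K\|_{L^\infty}\ \big|\ \alpha,\beta\in C^\infty(\overline\Omega),\ D\alpha=0\big\}.
\end{equation}
Since $\dv J=0$, every force-free field has $\kappa=0$.

(5) Solutions. A \emph{frozen motion} is a smooth pair $(u,b)$ on $\overline\Omega\times[0,T]$ with $u(t)\in\mathcal V$, $b_t=\curl(u\times b)$ and $b(0)=B$. For $\varrho\geqslant0$, we call it a \emph{$\varrho$-solution} if, for all $t$ and all $w\in\mathcal V$,
\begin{gather}
\|u(t)\|^2+\|b(t)\|^2\leqslant\|u(0)\|^2+\|B\|^2,\label{def1}\\
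\Big|\ip{u_t}{w}-\int(u\otimes u-b\otimes b):\nabla w\Big|\leqslant\varrho\|w\|_{H^3}.\label{def2}
\end{gather}
Smooth solutions of \eqref{mhd} with $u(t)\in\mathcal V$ and $b(0)=B$ are $0$-solutions. Given $u^0\in\mathcal V$ with $\|u^0\|=1$, a \emph{$\delta$-perturbation in the direction $u^0$} is a $\delta^2$-solution with $\|u(0)-\delta u^0\|\leqslant\delta^2$.

Our main result is the following.

\begin{thm}\label{thm1}
Let $B$ be an equilibrium as in case (C) or (L).
\begin{enumerate}
\item[(1)] Assume that $\Lambda>\kappa$, and let $0<\gamma<\Lambda$. Then $\ker(L+\Lambda^2)$ is nontrivial and finite-dimensional, and there is $\epsilon>0$ with the following property. For every direction $u^0$ that is not orthogonal to $\ker(L+\Lambda^2)$ there is $\delta_0>0$ such that, for $0<\delta<\delta_0$, every $\delta$-perturbation in the direction $u^0$ defined on $[0,\gamma^{-1}\ln(1/\delta)]$ satisfies
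\begin{equation}\label{escape}
\|u(T^\delta)\|_{L^1}\geqslant\epsilon,\qquad\|b(T^\delta)-B\|_{L^1}\geqslant\epsilon
\end{equation}
at some time $T^\delta$ in this interval.
\item[(2)] Let $\gamma>\max\{\Lambda,\kappa\}$. There are $C,\delta_0>0$ such that every $\delta$-perturbation with $0<\delta<\delta_0$ satisfies $\|z(t)\|\leqslant C\delta e^{\gamma t}$ on its whole interval of definition.
\end{enumerate}
\end{thm}

\begin{rem}
We do not claim that the classical solution stays smooth until $T^\delta$. However, the instability does not rely on a breakdown of regularity. By Lemma \ref{galerkin} there are global $\delta$-perturbations with arbitrarily small $\varrho$, and \eqref{escape} holds for all of them, with $\epsilon$ and $\delta_0$ independent of $\varrho$.
\end{rem}

\begin{rem}
Part (2) shows that the rate $\Lambda$ in part (1) is sharp. For force-free fields the hypothesis $\Lambda>\kappa$ is exactly the failure of the energy principle. For general equilibria with pressure, we do not decide the case $0<\Lambda\leqslant\kappa$.
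\end{rem}

The escape time is found by the bootstrap method of Guo--Strauss \cite{GS}, driven by a variationally characterized largest growth rate as in \cite{HG,JJZ}. In our setting the bootstrap has to be closed without estimating any derivative of $z$. The proof has four steps. First, we show that the spectrum of $L$ below $-\kappa^2$ is discrete. Second, we prove that the work $\int_0^t\!\int\alpha B\cdot(u\times h)$, divided by the square of the amplitude, passes to weak limits. This is a statement of div-curl type \cite{Mu}, but the energy bound is too weak for the Eulerian argument, because it allows thin flux tubes to move far and fast. We estimate these tubes by the balance of field line helicity \cite{Be,YH}, and the remaining ones by Stokes' theorem. A related splitting is used in the theory of strong local minimizers \cite{GM}. Third, we combine this with the energy inequality to show that rescaled solutions converge \emph{strongly} to linear ones, even after a history of unbounded length. Finally, we iterate this approximation over unit time steps.

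The same argument tolerates resistivity when $\alpha$ is constant. On a flat torus consider
\begin{equation}\label{vr}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u+\nabla\Pi=b\cdot\nabla b+\nu\Delta u,\\
b_t=\curl(u\times b)+\mu\Delta b,\qquad\dv u=\dv b=0,
\end{array}\right.
\end{equation}
with $\nu,\mu>0$. Global Leray--Hopf solutions exist \cite{ST}. These are weak solutions in $C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ that satisfy the energy inequality from time zero. Let $\kappa_0\geqslant\kappa$ be defined by \eqref{kappa} with $\alpha$ restricted to constants.

\begin{thm}\label{thm2}
Let $\Omega$ be a flat three-dimensional torus. Theorem \ref{thm1} remains true if $\kappa$ is replaced by $\kappa_0$, and $\delta$-perturbations are replaced by $K$-invariant Leray--Hopf solutions of \eqref{vr} with initial data $(\delta u^0,B)$ and $\nu+\mu\leqslant\delta^4$.
\end{thm}

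For line-tied fields the second step also gives a stability result for all time. Let $\mathcal O$ be the set of fields $b(T)$ reached by frozen motions.

\begin{thm}\label{thm3}
In case (L), let $B$ be force-free, and let $W(\xi)>0$ for all $\xi\in V\setminus\{0\}$. Then there are $c,C,\epsilon>0$ such that
\begin{equation}\label{well}
c\|b-B\|^2\leqslant\|b\|^2-\|B\|^2\leqslant C\|b-B\|^2
\end{equation}
for all $b\in\mathcal O$ with $\|b-B\|\leqslant\epsilon$. Consequently, let $(u,b)(t)$ be an $L^2$-continuous path with $b(t)\in\mathcal O$ whose total energy never exceeds its initial value. If $\|z(0)\|$ is small enough, then $\|z(t)\|\lesssim\|z(0)\|$ for all $t$.
\end{thm}

Section \ref{s:app} gives applications and explicit examples. Sections \ref{s:lin}--\ref{s:esc} carry out the four steps of the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{s:rest}, and the Appendix collects the standard tools.

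\section{Applications}\label{s:app}

\subsection{Force-free fields}

Fields that minimize the energy at fixed helicity are force-free with constant $\alpha$ \cite{Wo}. The behavior of the other force-free fields is less clear. Moffatt \cite{Mo} argued that the ABC fields are stable to incompressible displacements. East--Zrake--Yuan--Blandford \cite{EZYB} later found displacements with $W<0$, and observed the nonlinear decay of such fields numerically. Taking $K=0$ and $\kappa=0$ in Theorems \ref{thm1} and \ref{thm2}, we obtain the following criterion.

\begin{cor}\label{cor1}
Let $B$ be force-free. If $W(\xi)<0$ for some $\xi\in\mathcal V$, then $B$ is unstable in the sense of Theorem \ref{thm1}(1). If $W\geqslant0$, then $\delta$-perturbations grow more slowly than any exponential, in the sense of Theorem \ref{thm1}(2). If $\alpha$ is constant and $\Omega$ is a flat torus, both assertions also hold for the Leray--Hopf solutions of Theorem \ref{thm2}.
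\end{cor}

For line-tied force-free fields, Corollary \ref{cor1} and Theorem \ref{thm3} decide Lyapunov stability in the energy norm, except in the marginal case where $W\geqslant0$ has a nontrivial kernel.

\subsection{Planar and axisymmetric equilibria}

Let $B=(\partial_2\psi,-\partial_1\psi,F(\psi))$, with $\psi=\psi(x_1,x_2)$ and $F$ smooth, and let $K=e_3$. Then $D\psi=0$, and $J-F'(\psi)B$ is a smooth multiple of $K$. The same holds for a Grad--Shafranov equilibrium $B=\nabla\psi\times\nabla\varphi+F(\psi)\nabla\varphi$ in an axisymmetric domain away from the axis, where $\varphi$ is the toroidal angle and $K=\partial_\varphi$. In both cases $\kappa=0$, whatever the pressure and the critical points of $\psi$.

\begin{cor}
Such an equilibrium is unstable in the sense of Theorem \ref{thm1}(1) if $W(\xi)<0$ for some $K$-invariant $\xi\in\mathcal V$. For planar fields on a flat torus ($F=0$) we have $\kappa_0=0$, so Theorem \ref{thm2} applies as well.
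\end{cor}

\subsection{Explicit examples}

Let $\Omega=(\mathbb R/4\pi\mathbb Z)^3$ and $\psi=\cos x_1+\cos x_2$. We use the wave vectors of the trial displacement in \cite{EZYB}. Put $c_j=\cos(jx_1/2)$, $s_l=\sin(lx_2/2)$ and
\[
f=18c_1s_1+c_1s_3-c_3s_1-c_3s_3,\qquad\xi=(\partial_2f,-\partial_1f,0),\qquad g=-\xi\cdot\nabla\psi.
\]
Then $4g=\sum g_{jl}\sin(jx_1/2)\cos(lx_2/2)$, with nonzero coefficients
\[
g_{11}=38,\quad g_{31}=-g_{13}=12,\quad g_{33}=6,\quad g_{15}=g_{51}=-1,\quad g_{35}=-g_{53}=3.
\]
For the planar field $B=(\partial_2\psi,-\partial_1\psi,0)$ we have $J=\psi e_3$ and $Q\xi=(\partial_2g,-\partial_1g,0)$. Hence
\[
W(\xi)=\|\nabla g\|^2-\|g\|^2=\frac{|\Omega|}{64}\sum g_{jl}^2\Big(\frac{j^2+l^2}4-1\Big)=-\frac{9}{32}|\Omega|.
\]
Formula \eqref{form} below transfers this computation to force-free fields.

(1) For the ABC field $B=(A\sin x_3-\sin x_2,\ A\cos x_3+\sin x_1,\ \psi)$, averaging in $x_3$ adds $A^2\|\nabla\xi\|^2/2$ to the above value. Thus $W(\xi)=(455A^2-9)|\Omega|/32$, and $B$ is nonlinearly unstable for $|A|\leqslant1/8$.

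(2) The field $B=(\partial_2\psi,-\partial_1\psi,(1+\psi^2)^{1/2})$ is force-free with the nonconstant factor $\alpha=\psi(1+\psi^2)^{-1/2}$, and $\{x_1=\pi,\ x_2=0\}$ is a closed hyperbolic field line. Here $W(\xi)=-9|\Omega|/32$, so $B$ is nonlinearly unstable.

(3) Consider the same field in the slab $(\mathbb R/4\pi\mathbb Z)^2\times(0,d)$. The displacement $\sin(\pi x_3/d)\xi$ gives $W/|\Omega|=-9/64+O(d^{-2})$, so $B$ is unstable for large $d$. For small $d$ it is stable, by \eqref{form}, Theorem \ref{thm3} and the inequality $\|w\|\leqslant d\|Dw\|$ on $V$.

\section{Linear instability}\label{s:lin}

Let $P:=p+|B|^2/2$, so that $DB=\nabla P$, and write $(\nabla B)_{ij}=\partial_jB_i$. For $\xi,w\in\mathcal V$ we have
\[
Q\xi=D\xi-(\nabla B)\xi,\qquad Qw+J\times w=Dw-(\nabla B)^{\rm T}w.
\]
Since $D\nabla B+(\nabla B)^2=\nabla^2P$, an integration by parts gives
\begin{equation}\label{form}
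W(\xi,w):=\ip{Q\xi}{Qw+J\times w}=\ip{D\xi}{Dw}+\ip{(\nabla^2P)\xi}{w}.
\end{equation}
Thus $W$ is a closed, symmetric, semibounded form on $V$, and it defines $L$.

For $\xi\in\mathcal V$ the tangential trace of $\xi\times B$ vanishes. If $D\alpha=0$, the form
\[
\mathcal H_\alpha(\xi,w):=\int\alpha(\xi\times B)\cdot Qw=-\int\alpha B\cdot(\xi\times Qw)
\]
is symmetric on $V$. Indeed, for $\xi,w\in\mathcal V$,
\[
\mathcal H_\alpha(\xi,w)-\mathcal H_\alpha(w,\xi)=\int\nabla\alpha\cdot\big((\xi\times B)\times(w\times B)\big)=0,
\]
because the vector product is parallel to $B$.

If $k=\curl A$ with $[K,A]=0$, Cartan's formula gives $K\times k=\nabla(K\cdot A)$. Whenever $K\times k\in L^2$ is a gradient, we write $K\times k=\nabla\psi_k$ with $\int\psi_k=0$. Then
\begin{equation}\label{sym}
\int\beta K\cdot(v\times k)=\int\psi_k\,v\cdot\nabla\beta\quad\mbox{for }v\in H,\qquad\|\psi_k\|_{H^1}\lesssim\|k\|.
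\end{equation}

\begin{pro}\label{spec}
The essential spectrum of $L$ lies in $[-\kappa^2,\infty)$. In particular, if $\Lambda>\kappa$, then $-\Lambda^2$ is an isolated eigenvalue of finite multiplicity.
\end{pro}

\begin{proof}
Let $\lambda$ be in the essential spectrum. There are $\xi_n\rightharpoonup0$ in $H$ with $\|\xi_n\|=1$ and $W(\xi_n)\to\lambda$. They are bounded in $V$, so $Q\xi_n\rightharpoonup0$. Write $J=\alpha B+\beta K+R$ with $D\alpha=0$.

Let $\mathcal P$ be the projection of Lemma \ref{pot}. By that lemma, $\mathcal P(\alpha\xi_n\times B)$ is bounded in $H^1$. Hence
\[
\mathcal H_\alpha(\xi_n,\xi_n)=\ip{\mathcal P(\alpha\xi_n\times B)}{Q\xi_n}\to0.
\]
By \eqref{sym}, the contribution of $\beta K$ to $W(\xi_n)$ also tends to zero. Therefore
\[
\lambda\geqslant\liminf\big(\|Q\xi_n\|^2-\|R\|_{L^\infty}\|Q\xi_n\|\big)\geqslant-\|R\|_{L^\infty}^2/4 .
\]
It remains to optimize over $\alpha$ and $\beta$.
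\end{proof}

The next lemma allows us to recognize weak limits as elements of $V$.

\begin{lem}\label{dense}
Let $\xi\in H$ and $k\in L^2$ satisfy $\ip kw=\ip{\xi\times B}{\curl w}$ for all $w\in C^\infty(\overline\Omega)$. Then $\xi\in V$ and $Q\xi=k$.
\end{lem}

\begin{proof}
We have $D\xi-(\nabla B)\xi=k$ in the sense of distributions.

In case (C), the pull-backs $\Phi_s^*\xi:=(\nabla\Phi_s)^{-1}(\xi\circ\Phi_s)$ form a strongly continuous group on $L^2$. Its generator is $D-\nabla B$, with domain $\{\xi\mid D\xi\in L^2\}$. The group preserves $\mathcal V$, and hence $H$. A dense invariant subspace of the domain of a generator is a core \cite[Chapter II]{EN}. Applied to the restriction of the group to $H$, this gives $\xi\in V$.

In case (L), extend $B$ to $\mathbb M$ by Lemma \ref{ext}, and extend $\xi$ and $k$ by zero. Then $\dv\xi=0$ and $D\xi\in L^2$ on $\mathbb M$. Let $\vartheta(x_3)$ be smooth, equal to $1$ for $x_3\leqslant d/3$ and to $0$ for $x_3\geqslant2d/3$. Since $\int\xi\cdot\nabla\vartheta=0$, Bogovskii's theorem \cite[Section III.3]{Ga} gives $\zeta\in H_0^1(\mathbb T^2\times(d/3,2d/3))$ with $\dv\zeta=\xi\cdot\nabla\vartheta$.

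The fields $\xi_1:=\vartheta\xi-\zeta$ and $\xi_2:=\xi-\xi_1$ are divergence-free and satisfy $D\xi_i\in L^2$. They vanish near the upper and the lower plate, respectively. Because $B_3>0$, the field $\Phi_{-s}^*\xi_1+\Phi_s^*\xi_2$ has compact support in $\Omega$ for small $s>0$. By Friedrichs' commutator lemma its mollifications converge to it in the norm of $V$. Finally, it tends to $\xi$ in that norm as $s\to0$.
\end{proof}

\section{Helicity estimate for frozen motions}\label{s:hel}

In this section the momentum equation is not used. We fix $\alpha\in C^\infty(\overline\Omega)$ with $D\alpha=0$. For a frozen motion on $[0,t]$ we define
\[
I:=\int_0^t\!\!\int\alpha B\cdot(u\times h)\dd\tau,\qquad
m:=\begin{cases}\displaystyle\sup_{\tau\leqslant t}\|h(\tau)\|+\int_0^t\|u\|\dd\tau&\mbox{in case (C)},\\[2mm] \|h(t)\|&\mbox{in case (L)}.\end{cases}
\]
Let $X(\tau,\cdot)$ be the flow of $u$. It is a volume-preserving diffeomorphism of $\overline\Omega$. For a function $g$ we put $\tilde g:=g\circ X^{-1}$.

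\begin{pro}\label{key}
If $0<m\leqslant1$, there is a smooth field $a$, with $a\times n=0$ on $\partial\Omega$, such that at time $t$
\begin{gather}
\curl a=\tilde\alpha h+(\tilde\alpha-\alpha)B,\qquad\|a\|_{H^1}+\|\tilde\alpha-\alpha\|\lesssim m,\label{key1}\\
|2I+\ip ah|\lesssim m^{13/6}.\label{key2}
\end{gather}
\end{pro}

\begin{proof}
We treat case (C) in steps (1)--(5), and case (L) in step (6). By Lemma \ref{ext}, $B$ and $\alpha B$ have divergence-free extensions to $\mathbb M$, which we denote by $B$ and $F$.

(1) \emph{Displacement and potentials.} Let
\[
\eta(\tau,y):=\int_0^\tau u(\tau',X(\tau',y))\dd\tau',\qquad\ell(y):=\int_0^t|\eta_\tau(\tau,y)|\dd\tau.
\]
Then $X=y+\eta$ in $\mathbb M$, $|\eta|\leqslant\ell$ and $\|\ell\|\leqslant m$. The induction equation says that $b\circ X=DX=B+D\eta$, where $D$ acts on $y$. Hence
\begin{equation}\label{Deta}
D\eta=h(X)+B(X)-B(y),
\end{equation}
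and therefore
\begin{equation}\label{eta}
\|\eta(t)\|+\|D\eta(t)\|\lesssim m.
\end{equation}

Put $E:=u\times b$, so that $b\cdot E=0$ and $B\cdot E=B\cdot(u\times h)$. Let $g=\alpha$ or $g=1$. The field $\tilde gb$ is the push-forward of the divergence-free field $gB$. Thus $\partial_\tau(\tilde gb)=\curl(\tilde gE)$. With $\mathcal P$ from Lemma \ref{pot}, define $a^g(\tau):=\mathcal P\int_0^\tau\tilde gE\dd\tau'$. Then
\[
\curl a^g=\tilde gb-gB=\tilde gh+(\tilde g-g)B,\qquad\partial_\tau a^g=\tilde gE-\nabla\phi^g,
\]
where $a^g\times n$ and $\phi^g$ vanish on $\partial\Omega$. The splitting $E=u\times B+u\times h$ gives $\phi^g=\phi_1+\phi_2$. We have $\|\tilde g-g\|\lesssim\|\eta\|$ and $\int_0^t\|E\|_{L^1}\dd\tau\lesssim m$. So Lemma \ref{pot} yields, for $\tau\leqslant t$,
\begin{equation}\label{potb}
\|a^g\|_{H^1}\lesssim m,\qquad\|\phi_1\|_{L^6}\lesssim\|u\|,\qquad\|\phi_2\|_{L^{4/3}}\lesssim\|u\|\|h\|.
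\end{equation}
We take $a:=a^\alpha(t)$. This proves \eqref{key1}.

(2) \emph{Helicity balance on field lines.} By the chain rule,
\[
\partial_\tau\big[a^g(X)\cdot DX\big]-D\big[a^g(X)\cdot X_\tau\big]=\big(\partial_\tau a^g\cdot b+\curl a^g\cdot E\big)\circ X.
\]
Since $b\cdot E=0$, the right-hand side equals $-D[\phi^g\circ X]-(gB\cdot E)\circ X$. Let $\chi(y)$ be continuous, with a continuous derivative $D\chi$ along the field lines. The flow $\Phi_s$ preserves volume, so we may integrate by parts in $D$. This gives
\begin{multline}\label{bal}
\int_0^t\!\!\int\chi\,(gB\cdot E)\circ X\dd\tau=-\int\chi\,a^g(X)\cdot DX\Big|_{\tau=t}\\
-\int_0^t\!\!\int D\chi\,(a^g\cdot u-\phi^g)\circ X\dd\tau.
\end{multline}
For $\chi=1$ and $g=\alpha$ we get $I=-\ip ah-\ip aB$. Moreover, $\ip aB=\int_0^t\!\int\tilde\alpha B\cdot E\dd\tau$. Thus
\begin{equation}\label{rem}
2I+\ip ah=S[1],\qquad S[\chi]:=\int_0^t\!\!\int\chi(y)\big(\alpha(X)-\alpha(y)\big)(B\cdot E)(X)\dd y\dd\tau.
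\end{equation}

(3) \emph{A cut-off that varies slowly along the field.} Let $r:=m^{1/6}$, $f:=|\eta(t)|^2+|D\eta(t)|^2$ and
\[
\rho(y):=\int_{\mathbb R}e^{-r|s|}f(\Phi_sy)\dd s.
\]
The functions $\rho$ and $D\rho$ are continuous, and $|D\rho|\leqslant r\rho$. The one-dimensional Sobolev inequality on $0\leqslant s\leqslant1$ gives $|\eta(t,y)|^2\lesssim\rho(y)$. By \eqref{eta}, $\int\rho\lesssim m^2/r$.

Fix a smooth $\vartheta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi:=\vartheta(\rho/r^2)$ and $\Sigma:=\{\rho>r^2\}$. Then $\chi$ and $D\chi$ vanish outside $\Sigma$, and
\begin{equation}\label{cut}
|\Sigma|\lesssim m^2r^{-3}=m^{3/2},\qquad|D\chi|\lesssim r,\qquad|\eta(t)|\lesssim r\ \mbox{ on }\{\chi<1\}.
\end{equation}
No derivative of $\chi$ across the field lines will be needed. This is why their separation plays no role.

(4) \emph{The exceptional flux tubes.} The quantity $S[\chi]$ is the difference of two instances of \eqref{bal}: one with $g=\alpha$ and weight $\chi$, and one with $g=1$ and weight $\alpha\chi$. We use $DX=B+D\eta$, the embedding $H^1\subset L^6$, and \eqref{eta}, \eqref{potb}, \eqref{cut}. H\"older's inequality on $\Sigma$ then gives
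\begin{equation}\label{bad}
|S[\chi]|\lesssim m|\Sigma|^{5/6}+m^2|\Sigma|^{1/3}+m^2|\Sigma|^{1/4}\lesssim m^{9/4}.
\end{equation}
The first term bounds the contributions of $a^g\cdot B$ and $\phi_1$. The second bounds those of $a^g\cdot D\eta$ and $a^g\cdot u$, and the third that of $\phi_2$.

(5) \emph{The remaining flux tubes.} Let $G$ be a smooth divergence-free field on $\mathbb M$, and let $Y:=y+\sigma\eta(\tau,y)$ for $0\leqslant\sigma\leqslant1$. The two-form $(v,w)\mapsto G\cdot(v\times w)$ is closed. Its pull-back to the variables $\tau$, $\sigma$ and the parameter along a field line is therefore closed:
\[
\partial_\tau[G(Y)\cdot(Y_\sigma\times DY)]+\partial_\sigma[G(Y)\cdot(DY\times Y_\tau)]+D[G(Y)\cdot(Y_\tau\times Y_\sigma)]=0.
\]
We integrate in $\sigma$, and use $Y_\tau=0$ at $\sigma=0$ and $X_\tau\times DX=E\circ X$. The result is
\begin{multline}\label{stokes}
(G\cdot E)\circ X=\partial_\tau\int_0^1G(Y)\cdot\big(\eta\times(B+\sigma D\eta)\big)\dd\sigma\\
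+D\int_0^1\sigma G(Y)\cdot(\eta_\tau\times\eta)\dd\sigma .
\end{multline}
Since $\alpha$ is constant on each field line, we may apply \eqref{stokes} on the line through $y$ with $G=G_y:=F-\alpha(y)B$. These fields are uniformly bounded in $C^2$, and $G_y=(\alpha-\alpha(y))B$ on $\overline\Omega$. Taylor's formula gives
\[
G_y(Y)=\sigma(\eta\cdot\nabla\alpha(y))B(y)+O(|\eta|^2).
\]
The linear term is orthogonal to $\eta\times B(y)$. So the first integrand in \eqref{stokes} is $O(|\eta|^3+|\eta|^2|D\eta|)$. We multiply \eqref{stokes} by $1-\chi$, integrate in $y$ and $\tau$, and use \eqref{eta} and \eqref{cut}:
\[
|S[1-\chi]|\lesssim\int(1-\chi)\big(|\eta|^3+|\eta|^2|D\eta|\big)\Big|_{\tau=t}+\int|D\chi|\ell^2\lesssim rm^2=m^{13/6}.
\]
Together with \eqref{rem} and \eqref{bad}, this proves \eqref{key2}.

(6) \emph{Line-tied fields.} Here $u$, $\eta$ and $\phi^g$ vanish on $\partial\Omega$, so the integrations by parts in $D$ produce no boundary terms. Every field line crosses the slab in a parameter time of at most $d/\min B_3$. Apply Gronwall's inequality to \eqref{Deta} along each line, starting from the lower plate. This gives \eqref{eta} with $m=\|h(t)\|$. In particular, $\|\curl a^g(t)\|\lesssim m$.

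In the slab, the harmonic fields of Lemma \ref{pot} are the multiples of $e_3$, and $\ip{e_3}B>0$. Hence $\|a^g(t)\|_{H^1}\lesssim m+|\ip{a^g(t)}B|$. By \eqref{stokes} with $G=B$, and since $Dg=0$,
\[
|\ip{a^g(t)}B|=\Big|\int_0^t\!\!\int g\,(B\cdot E)\circ X\dd\tau\Big|\lesssim\int|\eta(t)|\big(1+|D\eta(t)|\big)\lesssim m.
\]
Thus $\|a^g(t)\|_{H^1}\lesssim m$, and \eqref{key1} holds.

In step (3), we now let $\rho(y)$ be the integral of $f$ over the whole field line through $y$. Then \eqref{cut} holds, and moreover $D\chi=0$. All terms in steps (4) and (5) that involve times $\tau<t$ carry the factor $D\chi$, so they vanish. The other terms are estimated as before.
\end{proof}

\begin{cor}\label{weak}
Consider frozen motions on $[0,t_n]$ with $m_n\lesssim\varepsilon_n\to0$. If $h_n(t_n)/\varepsilon_n\rightharpoonup Q\xi$ in $L^2$ for some $\xi\in V$, then $2I_n/\varepsilon_n^2\to-\mathcal H_\alpha(\xi,\xi)$.
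\end{cor}

\begin{proof}
The proof of Proposition \ref{key} uses $m$ only as an upper bound, so its conclusions hold with $C\varepsilon_n$ in place of $m_n$. By \eqref{key1}, $a_n/\varepsilon_n$ is precompact in $L^2$. Since $B\cdot(\xi\times B)=0$,
\[
\varepsilon_n^{-2}\ip{a_n}{h_n}=\varepsilon_n^{-1}\ip{\curl a_n}{\xi\times B}+o(1)=\ip{h_n/\varepsilon_n}{\tilde\alpha_n\,\xi\times B}+o(1).
\]
The functions $\tilde\alpha_n$ are uniformly bounded and tend to $\alpha$ in measure. Hence $\tilde\alpha_n\xi\times B\to\alpha\xi\times B$ in $L^2$, and the right-hand side tends to $\mathcal H_\alpha(\xi,\xi)$. Now apply \eqref{key2}.
\end{proof}

\section{Error estimates}\label{s:err}

We first record three relations satisfied by every $\varrho$-solution:
\begin{gather}
\ip{h(t)}w=\int_0^t\ip{u\times B+u\times h}{\curl w}\dd\tau\quad\mbox{for }w\in C^\infty(\overline\Omega),\label{r1}\\
\Big|\frac{\rm d}{{\rm d}t}\ip uw+\ip h{Qw+J\times w}\Big|\lesssim(\|z\|^2+\varrho)\|w\|_{H^3}\quad\mbox{for }w\in\mathcal V,\label{r2}\\
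\|z(t)\|^2\leqslant\|z(0)\|^2-2\int_0^t\!\!\int J\cdot(u\times h)\dd\tau.\label{r3}
\end{gather}
The first is the induction equation, since $(u\times b)\times n=0$ on $\partial\Omega$. It shows that $h$ is orthogonal to gradients, so
\[
\int(B\otimes h+h\otimes B):\nabla w=\ip h{Dw-(\nabla B)^{\rm T}w}.
\]
Together with \eqref{def2} and $DB=\nabla P$, this gives \eqref{r2}. Next, $\int J\cdot(u\times B)=-\ip u{\nabla p}=0$. Taking $w=B$ in \eqref{r1}, we therefore find, for every frozen motion,
\begin{equation}\label{mag}
\|b(t)\|^2-\|B\|^2=\|h(t)\|^2+2\int_0^t\!\!\int J\cdot(u\times h)\dd\tau.
\end{equation}
With \eqref{def1} this gives \eqref{r3}.

We now fix the parameters. In part (1) of Theorem \ref{thm1} we may increase $\gamma$ within $(0,\Lambda)$. By Proposition \ref{spec}, we can then find $\Lambda_1\in(\kappa,\gamma)$ such that
\[
L\geqslant-\Lambda_1^2\ \mbox{ on }\mathcal U^\perp,\qquad\mbox{where }\mathcal U:=\ker(L+\Lambda^2).
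\]
In part (2) the same is true with $\mathcal U:=\{0\}$. In both cases we choose a decomposition
\[
J=\alpha B+\beta K+R,\qquad D\alpha=0,\qquad\|R\|_{L^\infty}\leqslant2\Lambda_1.
\]
We set
\[
z_w:=(\Lambda w,Qw)\ \mbox{ for }w\in\mathcal U,\qquad N(t):=\sup_{0\leqslant\tau\leqslant t}e^{\gamma(t-\tau)}\|z(\tau)\|.
\]
By \eqref{r3}, for $\tau\geqslant t$,
\[
\|z(\tau)\|^2\lesssim N(t)^2+\int_t^\tau\|z\|^2\dd\tau'.
\]
Gronwall's inequality gives a constant $C_1$ such that
\begin{equation}\label{crude}
e^{\gamma s}N(t)\leqslant N(t+s)\leqslant C_1N(t)\quad\mbox{for }0\leqslant s\leqslant1.
\end{equation}

\begin{pro}\label{compact}
Let $z_n$ come from $\varrho_n$-solutions on $[0,t_n]$, with $z_n(0)\neq0$ and $\varrho_n/\|z_n(0)\|\to0$.
\begin{enumerate}
\item[(a)] Suppose that $t_n\to\infty$ and $\varepsilon_n:=N_n(t_n)\to0$. Then, along a subsequence, $z_n(t_n+t)/\varepsilon_n\to e^{\Lambda t}z_w$ in $L^2$ for some $w\in\mathcal U$, locally uniformly in $t\leqslant0$.
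\item[(b)] Suppose that $t_n=t_*$ is fixed, $\varepsilon_n\to0$, and $u_n(0)/\varepsilon_n\to u^0\in\mathcal V$ in $L^2$. Then $z_n/\varepsilon_n\to(\xi',Q\xi)$ in $L^2$, uniformly on $[0,t_*]$, where $\xi''+L\xi=0$, $\xi(0)=0$ and $\xi'(0)=u^0$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $Z_n=(v_n,k_n)$ denote the rescaled solutions in the statement. In case (a) we extend them by zero to $(-\infty,0]$, so that $\|Z_n(t)\|\leqslant e^{\gamma t}$. In case (b) they are uniformly bounded by \eqref{crude}, and it suffices to argue along subsequences. We write $\int^t$ for the time integral from the left end of the interval. Note that $\|z_n(0)\|^2/\varepsilon_n^2\to E_0$, where $E_0=0$ in case (a) and $E_0=\|u^0\|^2$ in case (b).

(1) \emph{The weak limit.} We use \eqref{r1}, \eqref{r2} and the Arzel\`a--Ascoli theorem. Along a subsequence, $Z_n(t)\rightharpoonup Z(t)=(v,k)(t)$ in $H\times L^2$, locally uniformly in $t$. Put $\xi(t):=\int^tv\dd\tau\in H$. After rescaling, the quadratic terms in \eqref{r1} and \eqref{r2} are $O(\varepsilon_n)$. So Lemma \ref{dense} gives $\xi(t)\in V$ and $k=Q\xi$, and
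\begin{equation}\label{linear}
\ip{v(t)-v(s)}w=-\int_s^tW(\xi,w)\dd\tau
\end{equation}
for $w\in\mathcal V$. By density, \eqref{linear} holds for $w\in V$.

Let $\xi_j$ be the spectral projection of $\xi$ associated with $L$ and the interval $[-\Lambda_1^2,j]$. By \eqref{linear} it solves $\xi_j''+L\xi_j=0$, where $L$ now acts as a bounded operator. The component of $\xi$ in $\mathcal U$ solves the same equation.

In case (b) this identifies $\xi$ with the solution in the statement. In case (a) we have $\|(\xi_j,\xi_j')(s)\|\lesssim e^{\gamma s}$. Hence, for $s\leqslant t$,
\[
\|\xi_j(t)\|\leqslant C_j(1+t-s)e^{\Lambda_1(t-s)}e^{\gamma s}.
\]
Letting $s\to-\infty$ gives $\xi_j=0$ for every $j$. So $\xi(t)\in\mathcal U$, and the decay at $-\infty$ forces $\xi=e^{\Lambda t}w$ with $w\in\mathcal U$.

In both cases $\xi$ is $C^1$ with values in $V$, and $\|v\|^2+W(\xi)=E_0$. By \eqref{form}, the form $\int J\cdot(w\times Q\xi)$ is symmetric. Therefore
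\begin{equation}\label{linen}
\|Z(t)\|^2=E_0-\int J\cdot(\xi\times Q\xi)=E_0-2\int^t\!\!\int J\cdot(v\times k)\dd\tau.
\end{equation}

(2) \emph{The work of the current.} Let $s_n\to s$ in the time interval. We apply Corollary \ref{weak} to the motions stopped at the time corresponding to $s_n$. The bounds on $Z_n$ give $m_n\lesssim\varepsilon_n$. Using the symmetry of $\mathcal H_\alpha$, we obtain
\[
2\int^{s_n}\!\!\int\alpha B\cdot(v_n\times k_n)\dd\tau\to-\mathcal H_\alpha(\xi(s),\xi(s))=2\int^s\!\!\int\alpha B\cdot(v\times k)\dd\tau.
\]
Each $k_n(t)$ is the curl of a $K$-invariant field. By \eqref{sym} and Rellich's theorem, $\psi_{k_n(t)}\to\psi_{k(t)}$ in $L^2$ for every $t$. Dominated convergence gives
\[
\int^{s_n}\!\!\int\beta K\cdot(v_n\times k_n)\dd\tau\to\int^s\!\!\int\beta K\cdot(v\times k)\dd\tau.
\]
Finally, by weak and dominated convergence,
\[
\int^{s_n}\!\!\int R\cdot(v_n\times k_n-v\times k)\dd\tau=\int^{s_n}\!\!\int R\cdot\big((v_n-v)\times(k_n-k)\big)\dd\tau+o(1).
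\]
The last integral is at most $\Lambda_1\int^{s_n}f_n\dd\tau$ in absolute value, where $f_n:=\|Z_n-Z\|^2$.

(3) \emph{Strong convergence.} Weak convergence gives
\[
f_n(s_n)=\|Z_n(s_n)\|^2-\|Z(s)\|^2+o(1).
\]
We subtract \eqref{linen} from the rescaled inequality \eqref{r3}, and use step (2). This yields
\begin{equation}\label{defect}
f_n(s_n)\leqslant2\Lambda_1\int^{s_n}f_n\dd\tau+o(1).
\end{equation}
Take $s_n=s$ and let $f:=\limsup f_n$. The $f_n$ have an integrable majorant, so Fatou's lemma gives $f(s)\leqslant2\Lambda_1\int^sf\dd\tau$. In case (b), Gronwall's inequality implies $f=0$. In case (a) we have $f(s)\leqslant4e^{2\gamma s}$, and by iteration $f(s)\leqslant4(\Lambda_1/\gamma)^je^{2\gamma s}$ for every $j$. So again $f=0$.

By dominated convergence, the integral of $f_n$ over the whole time interval tends to zero. Then \eqref{defect} shows that $f_n(s_n)\to0$ for every convergent sequence $s_n$. This is locally uniform convergence.
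\end{proof}

Arguing by contradiction, we obtain from part (a) the error estimate that drives the bootstrap.

\begin{cor}\label{error}
For every $\theta>0$ there are $t_0\geqslant1$ and $\epsilon_1\in(0,1/2]$ with the following property. Suppose that a $\varrho$-solution with $z(0)\neq0$ satisfies $\varrho\leqslant\epsilon_1\|z(0)\|$, and that $N(t)\leqslant\epsilon_1$ for some $t\geqslant t_0$. Then there is $w\in\mathcal U$ such that
\begin{equation}\label{err}
\|z(\tau)-e^{\Lambda(\tau-t)}z_w\|\leqslant\theta N(t)\quad\mbox{for }t-1\leqslant\tau\leqslant t.
\end{equation}
\end{cor}

\section{Existence of escape times}\label{s:esc}

We now prove Theorem \ref{thm1}. For small $\delta$, a $\delta$-perturbation satisfies $\delta/2\leqslant\|z(0)\|\leqslant2\delta$ and $\varrho=\delta^2\leqslant\epsilon_1\|z(0)\|$. Steps (1)--(3) give part (1) of the theorem, and step (4) gives part (2).

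(1) \emph{Induction step.} We claim that, for $\theta$ small enough, the conditions
\begin{equation}\label{boot}
t\geqslant t_0,\qquad C_1N(t)\leqslant\epsilon_1,\qquad\|z(t)\|\geqslant N(t)/2
\end{equation}
imply $\|z(t+1)\|\geqslant N(t+1)/2$.

By \eqref{crude} we may apply \eqref{err} at time $t+1$. The error is at most $\varpi:=\theta C_1N(t)$. Evaluating at $\tau=t$ and at $\tau=t+1$, we get
\[
\|z_w\|\geqslant e^\Lambda\big(N(t)/2-\varpi\big),\qquad\|z(t+1)\|\geqslant\|z_w\|-\varpi.
\]
Since $\Lambda>\gamma$, the estimate for all $\tau\in[t,t+1]$ also gives
\[
N(t+1)\leqslant\max\big\{e^\gamma N(t),\ \|z_w\|+e^\gamma\varpi\big\}.
\]
Because $e^\Lambda>e^\gamma$, the quantity $\|z_w\|-\varpi$ is at least half of each entry of this maximum when $\theta$ is small in terms of $\Lambda$, $\gamma$ and $C_1$. This proves the claim.

For $0\neq w\in\mathcal U$ we have $W(w)<0$, and hence $Qw\neq0$. As $\mathcal U$ is finite-dimensional, there is $c_0>0$ with
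\[
\min\{\|\Lambda w\|_{L^1},\|Qw\|_{L^1}\}\geqslant c_0\|z_w\|\quad\mbox{for }w\in\mathcal U.
\]
We also require $\theta\leqslant1/4$ and $\theta|\Omega|^{1/2}\leqslant c_0/8$. This fixes $\theta$, $t_0$ and $\epsilon_1$, independently of $u^0$.

(2) \emph{Start of the induction.} Let $Z=(\xi',Q\xi)$ be the linear solution in Proposition \ref{compact}(b), and let $2\Lambda w^0\neq0$ be the projection of $u^0$ on $\mathcal U$. By the spectral theorem and \eqref{form}, $e^{-\Lambda t}Z(t)\to z_{w^0}$ in $L^2$ as $t\to\infty$. Since $\Lambda>\gamma$, there is $t_1\geqslant t_0$ such that
\[
\|Z(t_1)\|\geqslant\tfrac34\sup_{0\leqslant\tau\leqslant t_1}e^{\gamma(t_1-\tau)}\|Z(\tau)\|.
\]
By Proposition \ref{compact}(b), there is $\delta_0>0$ such that \eqref{boot} holds at $t=t_1$ for every $\delta$-perturbation in the direction $u^0$ with $\delta<\delta_0$.

(3) \emph{The escape time.} We apply step (1) at $t=t_1,t_1+1,\dots$, as long as $C_1N(t)\leqslant\epsilon_1$. At each such time,
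\[
\tfrac12\delta e^{\gamma(t+1)}\leqslant e^\gamma N(t)\leqslant C_1N(t)\leqslant\tfrac12 .
\]
So $t+1\leqslant\gamma^{-1}\ln(1/\delta)$. The iteration therefore stays in the interval of definition, and it stops at a time $T^\delta$ of that interval. At this time
\[
\epsilon_1/C_1<N(T^\delta)\leqslant\epsilon_1,\qquad\|z(T^\delta)\|\geqslant N(T^\delta)/2.
\]
By \eqref{err} there is $w\in\mathcal U$ with $\|z(T^\delta)-z_w\|\leqslant\theta N(T^\delta)$. In particular, $\|z_w\|\geqslant N(T^\delta)/4$. Each component of $z(T^\delta)$ thus has $L^1$-norm at least
\[
\big(c_0/4-\theta|\Omega|^{1/2}\big)N(T^\delta)\geqslant\frac{c_0\epsilon_1}{8C_1}=:\epsilon.
\]
This proves \eqref{escape}.

(4) \emph{The upper bound.} Now $\mathcal U=\{0\}$, and we take $\theta=e^{-\gamma}/2$. If $t\geqslant t_0$ and $C_1N(t)\leqslant\epsilon_1$, then \eqref{err} at time $t+1$ gives
\[
N(t+1)\leqslant\max\{e^\gamma N(t),\ N(t+1)/2\}.
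\]
Hence $N(t+1)=e^\gamma N(t)$. By \eqref{crude}, $N(t)\lesssim\delta$ for $t\leqslant t_0$. It follows that $N(t)\lesssim\delta e^{\gamma t}$ up to the first time in $t_0+\mathbb N$ at which $C_1N>\epsilon_1$, or on the whole interval if there is no such time. After that time we have $1\lesssim\delta e^{\gamma t}$, while $\|z\|\lesssim1$ by \eqref{def1}. This completes the proof of Theorem \ref{thm1}. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s:rest}

\subsection{Small viscosity and resistivity}

Put $\varrho:=(\nu+\mu)^{1/2}\leqslant\delta^2$. We choose $\Lambda_1>\kappa_0$, and a decomposition of $J$ with constant $\alpha$. Sections \ref{s:err} and \ref{s:esc} used only the bound on the total energy, the relations \eqref{r1}--\eqref{r3}, formula \eqref{sym} and Corollary \ref{weak}. We check each of these for Leray--Hopf solutions with $b(0)=B$ and $\|u(0)\|\leqslant1$.

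The energy inequality gives $\|z\|^2+\mu\int_0^t\|\nabla b\|^2\dd\tau\lesssim1$. Hence \eqref{r2} holds for almost every $t$. The integrand in \eqref{r1} gains the term $\mu\ip b{\Delta w}$. Consequently \eqref{r1} and \eqref{r3} hold with additional errors $O(\varrho^2t\|w\|_{H^2})$ and $O(\varrho^2t)$. Since $N(t)\geqslant e^{\gamma t}\|z(0)\|$,
\[
\varrho^2(1+t)\lesssim\big(\varrho/\|z(0)\|\big)^2N(t)^2.
\]
So for $\varrho\leqslant\|z(0)\|$ these errors do not affect \eqref{crude}, and they vanish in the limits of Proposition \ref{compact}.

The field $h$ has zero mean. Let $a$ be its divergence-free vector potential of zero mean. Then $a$ is $K$-invariant, so \eqref{sym} applies, and $\|a\|_{H^1}\lesssim\|h\|$. In place of Proposition \ref{key} we use the approximate conservation of helicity, as in the proof of Taylor's conjecture by Faraco--Lindberg \cite{FL}. We have
\[
h_t=\curl(u\times b-\mu\curl b),\qquad u\times b-\mu\curl b\in L^1_{\rm loc}([0,\infty);L^2).
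\]
Truncating Fourier series and passing to the limit, we obtain
\[
\ip{a(t)}{h(t)}=2\int_0^t\ip h{u\times b-\mu\curl b}\dd\tau.
\]
Moreover, $h\cdot(u\times b)=-B\cdot(u\times h)$. Thus
\[
|2I+\ip{\alpha a(t)}{h(t)}|\lesssim\mu\int_0^t\|h\|\|\nabla b\|\dd\tau\lesssim\varrho N(t).
\]
In the setting of Proposition \ref{compact}, the right-hand side is $o(\varepsilon_n^2)$. The proof of Corollary \ref{weak} now applies with $\alpha a$ in place of $a$, and with $\tilde\alpha=\alpha$. This proves Theorem \ref{thm2}. \qed

\subsection{Stability of line-tied fields}

Let $J=\alpha B$. By \eqref{mag}, $\|b\|^2-\|B\|^2=\|h\|^2+2I$ for $b\in\mathcal O$. The upper bound in \eqref{well} therefore follows from Proposition \ref{key}, with $m=\|h\|$.

Suppose that the lower bound fails. Then there are $b_n\in\mathcal O$ with $0<\varepsilon_n:=\|h_n\|\to0$ and
\begin{equation}\label{contra}
\limsup\varepsilon_n^{-2}\big(\|b_n\|^2-\|B\|^2\big)\leqslant0.
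\end{equation}
Let $X_n=y+\eta_n$ be the final deformations of the corresponding motions. By \eqref{eta} we may assume that $\eta_n/\varepsilon_n\rightharpoonup\xi$ and $h_n/\varepsilon_n\rightharpoonup k$ in $L^2$. For a smooth function $f$ and a smooth field $w$ on $\overline\Omega$, Taylor's formula and \eqref{eta} give
\begin{align*}
0&=\int\big(f(X_n)-f\big)=\ip{\eta_n}{\nabla f}+O(\varepsilon_n^2),\\
\ip{h_n}w&=\int\big(w(X_n)\cdot(B+D\eta_n)-w\cdot B\big)=\ip{\eta_n\times B}{\curl w}+O(\varepsilon_n^2).
\end{align*}
In the second line we integrated by parts in $D$, using $\eta_n=0$ on $\partial\Omega$. The first line shows that $\xi$ is orthogonal to gradients, that is, $\xi\in H$. The second line and Lemma \ref{dense} give $\xi\in V$ and $k=Q\xi$. By Corollary \ref{weak},
\[
\varepsilon_n^{-2}\big(\|b_n\|^2-\|B\|^2\big)\to1-\mathcal H_\alpha(\xi,\xi)=1-\|Q\xi\|^2+W(\xi).
\]
If $\xi=0$, the limit equals $1$. Otherwise it is at least $W(\xi)>0$, because $\|Q\xi\|\leqslant1$. Both cases contradict \eqref{contra}, so \eqref{well} holds.

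For a path as in the theorem, \eqref{well} gives
\[
\|u(t)\|^2+c\|h(t)\|^2\leqslant\|u(0)\|^2+C\|h(0)\|^2
\]
as long as $\|h(t)\|\leqslant\epsilon$. If $\|z(0)\|$ is small, continuity shows that this holds for all $t$. This proves Theorem \ref{thm3}. \qed

\section{Appendix}

For $f\in L^2(\Omega)$, let $\phi_f\in H^1_0(\Omega)$ solve $\Delta\phi_f=\dv f$, with $\int\phi_f=0$ if $\partial\Omega=\emptyset$. Put $\mathcal Pf:=f-\nabla\phi_f$.

\begin{lem}\label{pot}
We have $\|\phi_f\|_{L^6}\lesssim\|f\|$ and $\|\phi_f\|_{L^{4/3}}\lesssim\|f\|_{L^1}$. The harmonic fields $\mathsf e$, defined by $\dv\mathsf e=0$, $\curl\mathsf e=0$ and $\mathsf e\times n=0$, form a finite-dimensional subspace of $C^\infty(\overline\Omega)$. Let $\{\mathsf e_i\}$ be a basis of it. If $\curl f\in L^2$ and $f\times n=0$, then
\[
\|\mathcal Pf\|_{H^1}\lesssim\|\curl f\|+\sum_i|\ip f{\mathsf e_i}|\lesssim\|\curl f\|+\|f\|_{L^1}.
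\]
\end{lem}

\begin{proof}
The first bound is Sobolev's inequality. The second follows by duality from the $W^{2,4}$ estimate for the Laplacian and the embedding $W^{2,4}\subset C^1$. The other assertions are the Gaffney inequality and the Hodge theory of compact manifolds with boundary \cite[Chapter 2]{Sc}, applied to $\mathcal Pf$. Here $\ip{\mathcal Pf}{\mathsf e_i}=\ip f{\mathsf e_i}$.
\end{proof}

\begin{lem}\label{ext}
Let $G\in C^\infty(\overline\Omega)$ be divergence-free, with $G\cdot n=0$ in case (C). Then $G$ has a smooth divergence-free extension to $\mathbb M$ that is bounded together with all its derivatives.
\end{lem}

\begin{proof}
In case (L) we first subtract a multiple of $e_3$. We may then assume that the flux of $G$ through each component of $\partial\Omega$ is zero. By de Rham's theorem, $G=\curl A$ in an inner collar of the boundary, with $A$ smooth up to $\partial\Omega$. Extend $A$ smoothly across $\partial\Omega$, cut it off within an outer collar, and set $G:=\curl A$ outside $\Omega$.
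\end{proof}

\begin{lem}\label{galerkin}
For every $v^0\in\mathcal V$ and $\varrho>0$ there is a $\varrho$-solution on $[0,\infty)$ with $\|u(0)-v^0\|\leqslant\varrho$.
\end{lem}

\begin{proof}
The closure of $\mathcal V$ in $H^3$ embeds compactly in $H$ and in $C^1(\overline\Omega)$. It therefore has a basis that is orthogonal in both $H^3$ and $L^2$. Given $\varrho'>0$, the $L^2$-orthogonal projection $\mathsf P$ on the span of sufficiently many basis vectors satisfies
\[
\|w-\mathsf Pw\|_{C^1}\leqslant\varrho'\|w\|_{H^3}\quad\mbox{for }w\in\mathcal V.
\]
After perturbing these finitely many vectors slightly in $H^3$, we may assume that they lie in $\mathcal V$, at the cost of doubling $\varrho'$.

We seek $u(t)$ in the range of $\mathsf P$, with $u(0)=\mathsf Pv^0$, and let $b$ be the push-forward of $B$ by the flow of $u$. We require the left-hand side of \eqref{def2} to vanish for $w$ in the range of $\mathsf P$. The contraction principle gives a smooth local solution. The choice $w=u$ shows that $\|u\|^2+\|b\|^2$ is conserved. So $u$ stays bounded in a finite-dimensional space, and the solution is global. For general $w\in\mathcal V$, the left-hand side of \eqref{def2} is at most $C(\|v^0\|^2+\|B\|^2)\|w-\mathsf Pw\|_{C^1}$. It remains to take $\varrho'$ small.
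\end{proof}

\end{document}
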